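\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\def\cD{{\cal D}}
\def\umax{u_{\max}}

\begin{document}

\title{Sharp traversability conditions for dust wormholes\\ in Friedmann universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a Lema\^{\i}tre--Tolman--Bondi wormhole can carry a signal from one Friedmann
region to another. An exact law for the delay of light shows that the fastest wormhole with given
mouths and a given throat mass has an empty core and a simultaneous bang. For $\Lambda=0$ this
yields necessary and sufficient conditions for the existence of a traversable wormhole in closed,
flat and open universes, with any mass profile and bang time function free of shell crossings.
In the flat case the mass at the mouths must be less than 27 times that at the throat. In the
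closed case, with mouths at the radial angle $\chi_*$, the number 27 is replaced by
$[1+2\cos(2\chi_*/3)]^3$. For a flat universe with $\Lambda>0$ and shells of nonpositive energy,
we find the exact threshold, prove that it is always below 30, and obtain smooth traversable
wormholes whose throats never collapse. For the power-law models of Bronnikov, Kashargin and
Sushkov, previously examined numerically, we prove traversability in one explicit range of
parameters and exclude it in another. The two limiting mass ratios merge as the exponent tends
to zero.
\end{abstract}

% ======================
\section{Introduction}
% ======================

Wormholes are space-times in which two large regions are joined by a narrow neck, the throat.
Static traversable examples have been known in general relativity since 1973 \cite{Br73,Ellis},
and they require matter that violates the null energy condition \cite{MT}. Topological censorship
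\cite{FSW} extends this obstruction to time-dependent, globally hyperbolic, asymptotically flat
space-times. Cosmology leaves more room, because a signal may start near the initial singularity
rather than at past infinity. Thus Maeda, Harada and Carr \cite{MHC} described wormholes between
Friedmann universes that obey the dominant energy condition, with sources of negative pressure.

The simplest source is dust, whose spherical motion is given by the Lema\^{\i}tre--Tolman--Bondi
(LTB) solution \cite{Lem,Tol,Bondi}. Its regularity conditions, including those at necks, were
found by Hellaby and Lake \cite{HL}. Hellaby \cite{Hel} showed that communication through a dust
neck is poorer than in the Kruskal vacuum, and Hellaby and Krasi\'nski \cite{HK} studied the same
question in Szekeres models. Dust necks, including vacuum necks placed between Friedmann regions,
also occur in the theory of primordial black holes \cite{KHW,Ue1,Ue2}.

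Following \cite{KS,BKS21}, Bronnikov, Kashargin and Sushkov \cite{BKS} matched LTB wormholes to
closed Friedmann universes. They bounded the throat radius from above in terms of the size of the
wormhole region and noted that the throat is short-lived. For a power-law family of profiles they
found numerically that some radial photons pass from one Friedmann region to the other. Lensing
by this family was later studied in an early-time approximation, which does not cover photons
coming from the other universe \cite{BIS}. To our knowledge, no general criterion for passage
from mouth to mouth has been given.

Here we obtain such a criterion. Let $M_0$ and $M_*$ be the masses at the throat and at the
mouths. For $\Lambda=0$, a regular traversable wormhole with these masses exists if and only if
$M_*/M_0$ is below an explicit threshold, equal to 27 in a flat universe (Theorem~\ref{T2}).
We also find the threshold in a flat universe with $\Lambda>0$, under a restriction on the
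energies of the shells (Theorem~\ref{T3}), and apply the method to the models of \cite{BKS}
(Theorem~\ref{T4}). The main step is a comparison theorem (Theorem~\ref{T1}), which turns
Hellaby's observation that dust hinders communication into an optimal bound.

As in \cite{MHC,BKS}, a throat means a minimum of the spherical radius on a spatial section, here
the one orthogonal to the dust flow. We call a wormhole \emph{traversable} if a future-directed
causal curve, not necessarily radial or geodesic, runs through it from one mouth to the other.

Section 2 collects the necessary properties of the LTB solution. Section 3 defines the class of
wormholes, and Section 4 describes those which will prove to be optimal. Light propagation is
studied in Section 5. Section 6 contains the criteria and some estimates, and Section 7 concludes
the paper.

% ======================
\section{The LTB solution and its variations}
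% ======================

For dust with a cosmological constant $\Lambda\ge0$, the comoving metric is
\begin{equation}
   ds^2=d\tau^2-X^2(R,\tau)\,dR^2-r^2(R,\tau)\,d\Omega^2 ,
\end{equation}
and the Einstein equations reduce to
\begin{equation}\label{LTB}
   \dot r^2=f+\frac Fr+\frac\Lambda3r^2,\qquad r'=WX,\qquad W^2=1+f,\qquad
   8\pi G\rho=\frac{F'}{r^2r'} .
\end{equation}
Dots and primes denote $\partial/\partial\tau$ and $\partial/\partial R$. The functions
$F=2GM>0$ and $W$ depend on $R$ only, and $W$ may have either sign. In \cite{BKS} the notation
$h=-f$ is also used.

Each shell is born at $r=0$ at a time $\tau_0(R)$, and $t=\tau-\tau_0(R)$ will be called its
\emph{age}. Its radius is a universal function $r(t,F,f)$, defined for $0<t<T(F,f)\le\infty$ and
obeying
\begin{equation}\label{ddr}
   \ddot r=-\frac F{2r^2}+\frac\Lambda3r .
\end{equation}
Either $\dot r>0$ forever, or the shell recollapses. In the second case $\ddot r<0$ throughout,
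and $\dot r\to-\infty$ as $t\to T$.

Subscripts $F$, $f$, $W$ will denote partial derivatives at fixed age. Put
\begin{equation}
   A=2r_f,\qquad J=r\dot A-A\dot r ,
\end{equation}
so that $r_W=WA$. Inverting the integral
$t=\int_0^r\sqrt s\,(F+fs+\Lambda s^3/3)^{-1/2}ds$ shows that $r/t^{2/3}$ is analytic in
$(t^{2/3},F,f)$ near $t=0$, with
\begin{equation}\label{small}
   r\sim(9F/4)^{1/3}t^{2/3},\qquad r_F\sim\frac r{3F},\qquad A\sim\frac{2r^2}{5F}.
\end{equation}
This justifies the limits at $t=0$ and the differentiations under the integral sign made below.

Differentiation of the first equation \eqref{LTB} with respect to $f$ and $F$ gives
\begin{equation}\label{wr}
   \dot r\dot A-\ddot rA=1,\qquad \dot r\,\dot r_F-\ddot r\,r_F=\frac1{2r}.
\end{equation}
Moreover,
\begin{equation}\label{sc}
   3Fr_F=r-fA=\dot rJ+\frac{3FA}{2r}.
\end{equation}
The first equality expresses the scaling law $r(t,\lambda^3F,\lambda^2f)=\lambda r(t,F,f)$. The
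second follows from \eqref{wr} and $\dot r^2-r\ddot r=f+3F/(2r)$.

By \eqref{ddr}, $\ddot A=(F/r^3+\Lambda/3)A$. Hence $A$ and $\dot A$, being positive at small
$t$, remain positive. Next, $\dot J=3FA/(2r^2)$, and $J\to0$ as $t\to0$. Lastly, $r_F>0$ by the
first equality \eqref{sc} if $f\le0$, and by the second one if $f>0$, when $\dot r>0$. Thus at
all ages
\begin{equation}\label{pos}
   A>0,\qquad \dot A>0,\qquad J>0,\qquad r_F>0 .
\end{equation}

% ======================
\section{Throats and matching to Friedmann universes}
% ======================

The wormhole occupies the range $|R|\le R_*$, where $F$, $W$ and $\tau_0$ are continuous and
piecewise smooth. There is a single throat, at $R=0$, so that $RW>0$ for $R\ne0$. The ratios
\begin{equation}
   \mu=F'/W,\qquad \zeta=-\tau_0'/W
\end{equation}
are assumed to have finite one-sided limits at the throat, as is usual for a regular neck. Then
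\begin{equation}\label{X}
   X=r_F\,\mu+AW'+\dot r\,\zeta,\qquad 8\pi G\rho=\frac{\mu}{r^2X}.
\end{equation}
We call the wormhole \emph{regular} if $X>0$ and $\rho\ge0$ during the whole life of every shell.
No symmetry under $R\to-R$ is required. We write $F_0=F(0)$.

The two mouths $R=\pm R_*$ have the same values $F=F_*$ and $f=f_*$. Beyond each of them lies a
Friedmann universe, that is, an LTB solution with constant $\tau_0$ and constant $fF^{-2/3}$.
Continuity of $F$, $W$ and $\tau_0$ ensures that there are no surface layers \cite{BKS21,BKS}.
The age of a mouth is the cosmic time of the adjacent universe, which is closed, flat or open
for $f_*<0$, $f_*=0$ or $f_*>0$, respectively.

Regularity gives $\mu\ge0$. It also gives $\zeta\ge0$, since $X/\dot r\to\zeta$ as $t\to0$.
Thus, going outward from the throat, $F$ does not decrease and $\tau_0$ does not increase.

For $\Lambda=0$ we recall two more of the conditions of \cite{HL}. Where $f<0$, the lifetime is
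$T=\pi F(-f)^{-3/2}$. The time reverse of the condition $\zeta\ge0$ says that $\tau_0+T$ does not
decrease outward. Therefore neither does $T$, nor $fF^{-2/3}$. Where $f>0$, we have
$r/t\to\sqrt f$ at late times, so $f$ cannot decrease outward without a shell crossing. The
continuous function equal to $fF^{-2/3}$ for $f\le0$ and to $f$ for $f\ge0$ is thus nondecreasing
outward. Comparing it with its value at a mouth, we obtain
\begin{equation}\label{w}
   |W|\le w(F),\qquad
   w(F):=\begin{cases}\sqrt{1+f_*(F/F_*)^{2/3}},& f_*\le0,\\[2pt]
                      \sqrt{1+f_*},& f_*>0 .\end{cases}
\end{equation}

For $\Lambda>0$ we impose \eqref{w} as an additional assumption. In a flat universe it simply
means $f\le0$, which includes the branch $h>0$ used in \cite{BKS}.

% ======================
\section{A particular family: hollow wormholes}\label{S4}
% ======================

Given $\Lambda\ge0$, $f_*>-1$ and $0<F_0\le F_*$, put $R_0=w(F_0)$ and $\tau_0=0$, and define
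\begin{equation}\label{hollow}
\begin{aligned}
   &F=F_0, &&W=R &&\text{for } |R|\le R_0,\\
   &\mu=1, &&W=\pm w(F) &&\text{for } \pm R>R_0 ,
\end{aligned}
\end{equation}
with the mouths placed where $F$ reaches $F_*$. We call this the \emph{hollow wormhole}. Its core
$|R|\le R_0$ is empty and has $X=A$. For $f_*\le0$ the two dust layers are homogeneous, with
$X=r/(3F)$, and the model is a two-sided version of the Einstein--Straus vacuole \cite{ES}
(see also \cite{Sus,Ue1}). For $f_*>0$ the layers are inhomogeneous, with $X=r_F$. By
\eqref{pos}, the hollow wormhole is always regular.

Neither the vacuum nor the density jumps are essential. Let $F_0<F_*$, and first let $f_*\le0$.
Keeping $\tau_0=0$, introduce $\nu=W'-f\mu/(3F)$. Then
\begin{equation}\label{ctrl}
   F'=W\mu,\quad\ W'=\nu+\frac{(W^2-1)\mu}{3F},\quad\ X=\frac{r\mu}{3F}+A\nu,\quad\
   (fF^{-2/3})'=2W\nu F^{-2/3}.
\end{equation}
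We prescribe smooth even functions $(\mu,\nu)$, equal to $(\epsilon,\alpha)$ for
$|R|\le R_0-\epsilon$, equal to $(1,0)$ for $|R|\ge R_0$, and monotonic in between. We then solve
the first two equations with $F(0)=F_0$, $W(0)=0$. The result has $X>0$ and $\rho>0$, and
$fF^{-2/3}$ is constant for $|R|\ge R_0$.

In the limit $\epsilon=0$ this constant is $(\alpha^2R_0^2-1)F_0^{-2/3}$. It increases strictly
with $\alpha$ and equals $f_*F_*^{-2/3}$ at $\alpha=1$. By continuous dependence and the
intermediate value theorem, the same value is obtained for small $\epsilon>0$ with some
$\alpha(\epsilon)\to1$. Then $F$ and $W$ tend uniformly to \eqref{hollow}. Since $W'$ stays close
to 1 near the throat, $RW>0$ for $R\ne0$. We again place the mouths at $F=F_*$.

For $f_*>0$ it is enough to smooth $W$ and $\mu$ in \eqref{hollow}, keeping $W'\ge0$ and making
$\mu>0$. Then $X>0$ by \eqref{pos}.

In both cases $\mu$ and $W'$ converge in $L^1$. They enter the equation of radial light rays,
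$d\tau/dR=X$, linearly. By Gronwall's inequality, a ray that crosses the hollow wormhole survives
a sufficiently small smoothing. Thus \emph{if a hollow wormhole with $F_0<F_*$ is traversable, so
is a smooth symmetric wormhole of positive density with the same $F_0$, $F_*$, $f_*$.}

For $f_*\le0$ this wormhole is exactly Friedmannian near its mouths. The density deficit at the
mouths, derived in \cite{BKS} under the assumption $F'/h'<0$, is therefore not needed for
traversability.

% ======================
\section{Radial motion of photons}
% ======================
\subsection{General observations}\label{S51}

We consider passage from the \emph{entrance} $R=-R_*$ to the \emph{exit} $R=R_*$. A \emph{ray}
will mean a radial null geodesic moving in this direction, $d\tau/dR=X$. With the notation
\begin{equation}
   p=\dot r+W ,
\end{equation}
we have along a ray
\begin{equation}\label{ray}
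   \frac{dt}{dR}=r_F\,\mu+AW'+p\,\zeta,\qquad \frac{dr}{dR}=pX,\qquad
   \frac{dp}{dR}=p\dot X-\frac\mu{2r}.
\end{equation}
The last equation is the Raychaudhuri equation. It follows from
$dp/dR=W\dot X+W'+\ddot rX$ and from the relation $\dot r\dot X-\ddot rX=\mu/(2r)+W'$, a
consequence of \eqref{wr}.

At small ages, \eqref{small} and \eqref{ray} give $dt/dR\ge-{\rm const}\cdot t$, so a ray cannot
end at the bang. Any causal curve obeys $d\tau\ge X|dR|$ and cannot overtake a ray. If such a
curve crosses the wormhole, the ray emitted at its last departure from the entrance reaches each
shell no later than the curve does, and hence also crosses the wormhole. It is thus sufficient to
study rays.

Let us call a triple $(t,F,W)$ \emph{admissible} if the shell with parameters $F,W$ has $p>0$ at
all ages in $(0,t]$. Suppose that a segment of a ray ends at some $R\ge0$ with $p>0$. By
\eqref{ray}, the quantity $p\exp(-\int\dot X\,dR)$ does not increase. Hence $p>0$ on the whole
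segment, and $r$ increases along it.

At a point of the segment with $W\ge0$, the shell either expands forever or has $\ddot r<0$. In
both cases $p$ was positive at all earlier ages.

From a point with $W<0$ the ray goes on to cross the throat, at a larger radius $r_1$ and with
$\dot r=p>0$. Since the throat has expanded to $r_1$, the function
\begin{equation}\label{N}
   N(F,s)=\frac Fs+\frac\Lambda3s^2-1
\end{equation}
satisfies $N(F_0,s)>0$ for $0<s\le r_1$. The shell under consideration is expanding and has
$F\ge F_0$. Therefore $\dot r^2=W^2+N(F,r)>W^2$ in its entire past, and again $p>0$.

Thus \emph{a ray segment that ends at $R\ge0$ with $p>0$ consists of admissible points.}

\subsection{An exact law for the delay}

For admissible triples we define
\begin{equation}\label{uS}
   u(t,F,W)=\int_0^t\frac{dt}{p},\qquad S(t,F,W)=\int_0^t\frac{dt}{2rp^2},
\end{equation}
where the integrals are taken at fixed $F$ and $W$. Both are positive and increase with $t$. The
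quantity $u$ is the Eddington--Finkelstein retarded time that would have elapsed since the birth
of the shell if it moved in a vacuum of mass $F/(2G)$.

We have $p_W=W\dot A+1$ and $p_F=\dot r_F$, while \eqref{wr} gives
\[
   \partial_t\frac Ap=\frac{W\dot A+1}{p^2},\qquad
   \partial_t\frac{r_F}p=\frac{W\dot r_F+1/(2r)}{p^2}.
\]
Integrating from $t=0$, we find
\begin{equation}\label{uder}
   u_W=-\frac Ap,\qquad Wu_F=S-\frac{r_F}p .
\end{equation}
Along a ray, $du/dR=p^{-1}dt/dR+u_FW\mu+u_WW'$. After substitution of \eqref{ray} and
\eqref{uder}, the terms with $W'$ cancel, leaving
\begin{equation}\label{delay}
   \frac{du}{dR}=S\mu+\zeta .
\end{equation}
Thus there are exactly two sources of delay, the dust and a nonsimultaneous bang, and both are
nonnegative. In the core of a hollow wormhole, $u$ is constant along each ray.

We now use $u$ in place of $t$. It ranges over an interval $0<u<\umax(F,W)$. If $p$ reaches zero
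at a finite age, as it does for every recollapsing shell, the integral for $u$ diverges. It also
diverges if $p$ stays positive and is bounded as $t\to\infty$. Hence $\umax$ is finite only if
$\Lambda>0$ and both $V(s)=\sqrt{W^2+N(F,s)}$ and $V(s)+W$ are positive for all $s>0$. In that
case
\[
   \umax=\int_0^\infty\frac{ds}{V(V+W)}<\infty .
\]
The two positivity conditions persist when $W$ increases (for $W\le0$ they just mean $N>0$), and
$\partial_W[V(V+W)]=(V+W)^2/V>0$. Consequently,
\begin{equation}\label{umax}
   \umax\ \text{does not increase with }W,\qquad \umax=\infty\ \text{ if }\ \Lambda=0 .
\end{equation}

By \eqref{uder}, the derivative with respect to $W$ at fixed $u$ and $F$ is
$\cD=\partial_W+A\,\partial_t$. We have
\begin{equation}\label{D}
   \cD r=pA,\qquad \cD p=p\dot A,\qquad \cD r_F=WA_F+A\dot r_F,\qquad \cD u_F=-\frac{A_F}p .
\end{equation}
The second relation uses \eqref{wr}, and the last one is the $F$ derivative of $\cD u=0$.

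For $W\ne0$, the dust term in \eqref{delay} equals $\Phi F'$, where
\[
   \Phi=\frac SW=\frac{r_F}{Wp}+u_F .
\]
From \eqref{D},
\[
   \cD\Phi=-\frac{r_F+W(r_F\dot A-A\dot r_F)}{W^2p}.
\]
The first equality \eqref{sc} gives $3F(r_F\dot A-A\dot r_F)=J$, and the second one then yields
\begin{equation}\label{key}
   \cD\Phi=-\frac{1}{3FW^2p}\left(pJ+\frac{3FA}{2r}\right)<0 .
\end{equation}
By \eqref{umax}, the admissible values of $W$ at fixed $u$ and $F$ form an interval. So
$\Phi(u,F,W)$ decreases with $W$ on each side of $W=0$. In other words, on either side of the
throat a given increment of mass causes a smaller delay when $|W|$ is larger.

\subsection{The fastest wormhole}

Take a regular wormhole obeying \eqref{w}, and a ray $\gamma$ that runs from its entrance either
to the throat or to the exit, arriving with $p>0$. In the hollow wormhole with the same
$\Lambda,F_0,F_*,f_*$, take the ray $\hat\gamma$ that arrives at the corresponding place at the
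same age, and follow it into the past. The two rays have the same final values of $u$ and $p$.
By Section~\ref{S51}, all their points are admissible.

Let $\hat u(R)$ be the value of $u$ on $\hat\gamma$ at the mass $F(R)$, on the same side of the
throat as $R$. This function is continuous at $R=0$, because $u$ is constant across the core.
As far as $\hat\gamma$ extends, \eqref{delay} gives
\[
   \frac{d\hat u}{dR}=\Phi\big(\hat u,F,\pm w(F)\big)F',\qquad
   \frac{du}{dR}\ge S(u,F,W)\,\mu ,
\]
where $\pm$ is the sign of $R$, and $u(R)$ refers to $\gamma$.

Suppose that $\hat u(R_1)<u(R_1)$ for some $R_1$. Let $R_2>R_1$ be the first point at which
$\hat u=u$; it exists because the final values coincide. On $[R_1,R_2)$ we have $0<\hat u<u$, so
$(\hat u,F,W)$ is admissible. For $R>0$ we have $0<W\le w$ and $F'\ge0$. For $R<0$ we have
$-w\le W<0$ and $F'\le0$. In both cases \eqref{key} implies
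\[
   \Phi(\hat u,F,\pm w)F'\le\Phi(\hat u,F,W)F'=S(\hat u,F,W)\,\mu .
\]
Since $S$ increases with $u$, it follows that $u-\hat u$ does not decrease on $[R_1,R_2]$. This
is a contradiction, and hence $\hat u\ge u$.

In particular, $\hat u$ is never smaller than the positive initial value of $u$ on $\gamma$, so
$\hat\gamma$ does not meet the bang. It does not meet the crunch either, since $\dot r>-W$ on it,
and its age decreases into the past. It therefore extends to the entrance. There both wormholes
have the same $F$ and $W$, and $\hat u\ge u$ is an inequality between the ages at emission. We
have proved the following.

\begin{theorem}\label{T1}
Let $\Lambda\ge0$, and let a regular wormhole obey \eqref{w}, as it always does if $\Lambda=0$.
Suppose that a ray leaves the entrance at age $t_e$ and reaches the throat, or the exit, at age
$t_a$ with $p>0$. Then the hollow wormhole with the same $F_0,F_*,f_*$ has a ray that reaches its
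throat, respectively its exit, at age $t_a$, having left its entrance at an age not smaller
than $t_e$.
\end{theorem}

% ======================
\section{Traversability and throat lifetime}
% ======================
\subsection{The case $\Lambda=0$}

Let a regular wormhole transmit a ray, and suppose first that the ray crosses the throat with
$p=\dot r>0$. For $f_*\ge0$ this is automatic by Section~\ref{S51}, since the exit expands forever
and so has $p>0$. By Theorem~\ref{T1}, the hollow wormhole has a ray, emitted no earlier, that
reaches the core with $p>0$. Conversely, any ray that reaches the core at an admissible point
crosses it and emerges with $p>0$, because $u$ is constant there and $\umax=\infty$. It remains to
follow rays in the dust layers.

\medskip\noindent
{\bf Closed universe.} Here
\[
   F=2a_0\sin^3\chi,\quad\ f=-\sin^2\chi,\quad\ r=a_0(1-\cos\eta)\sin\chi,\quad\
   t=a_0(\eta-\sin\eta),
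\]
with $0<\eta<2\pi$. Each layer occupies the range $\chi_0\le\chi\le\chi_*<\pi/2$, where
$F_0=2a_0\sin^3\chi_0$, and light crosses it in the conformal time $\chi_*-\chi_0$. At the inner
edges of the entrance and exit layers we have, respectively,
\begin{equation}\label{pcl}
   p=\frac{\sin(\chi_0\mp\eta/2)}{\sin(\eta/2)} .
\end{equation}
The core must therefore be reached at $\eta<2\chi_0$, and the emission time of the original ray
obeys
\begin{equation}\label{wcl}
   \eta_e<3\chi_0-\chi_* .
\end{equation}
The factor 3 is the one familiar from the location of the event horizon in the
Oppenheimer--Snyder model \cite{OS}.

If the original ray crosses the throat with $\dot r=0$, we apply \eqref{wcl} to slightly earlier
rays and obtain $\eta_e\le3\chi_0-\chi_*$. If it crosses with $\dot r<0$, we reverse both $\tau$
and $R$. By \eqref{w} all shells recollapse, so the result is again a regular wormhole, and the
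arrival time obeys $2\pi-\eta_a<3\chi_0-\chi_*$. In every case $\chi_*<3\chi_0$.

Conversely, let $\chi_*<3\chi_0$. In the hollow wormhole, a ray satisfying \eqref{wcl} crosses
the core. By \eqref{pcl} it leaves the core at $\eta<2\pi-2\chi_0$, so it reaches the exit at
$\eta<2\pi-3\chi_0+\chi_*<2\pi$. The condition $\chi_*<3\chi_0$ is expressed in terms of masses
by the identity $\sin\chi_*/\sin(\chi_*/3)=1+2\cos(2\chi_*/3)$.

\medskip\noindent
{\bf Flat universe.} Here $r=F^{1/3}\eta^2/4$ and $t=\eta^3/12$. Light crosses a layer in the
conformal time $F_*^{1/3}-F_0^{1/3}$, and it enters the core with $p=2F_0^{1/3}/\eta-1$. Thus
\begin{equation}\label{wfl}
   t_e<\frac1{12}\big(3F_0^{1/3}-F_*^{1/3}\big)^3\le\frac23F_0 ,
\end{equation}
which requires $F_*<27F_0$. Every ray of the hollow wormhole that obeys the first inequality
\eqref{wfl} reaches the exit, since $\eta$ is unbounded.

\medskip\noindent
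{\bf Open universe.} In the layers $f=f_*=\sinh^2\chi_*$, and
\[
   r=\frac F{2f}(\cosh\eta-1),\qquad t=\frac F{2f^{3/2}}(\sinh\eta-\eta),\qquad
   r_F=\frac{\eta\coth(\eta/2)-2}{2f}.
\]
On the entrance side, the ray equation $dt=-r_F\,dF/\cosh\chi_*$ becomes
\begin{equation}\label{K}
   -d\ln F=K(\eta)\,d\eta,\qquad
   K(\eta)=\frac{\cosh\eta-1}{\sinh\eta-\eta+[\eta\coth(\eta/2)-2]\tanh\chi_*}>0 .
\end{equation}
On this side $p=\sinh\chi_*\coth(\eta/2)-\cosh\chi_*$, which is positive exactly for
$\eta<2\chi_*$. The core is therefore reached with $p>0$ if and only if
$\ln(F_*/F_0)<\int_{\eta_e}^{2\chi_*}K\,d\eta$. The exit layer is then crossed in a finite time,
because $r_F$ grows only logarithmically with $t$.

\medskip
Together with Section~\ref{S4}, these three calculations give the main result.

\begin{theorem}\label{T2}
Let $\Lambda=0$ and $0<F_0\le F_*$. A regular traversable dust wormhole with the throat parameter
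$F_0$ and the mouth parameters $F_*,f_*$ exists if and only if
\begin{equation}\label{main}
   \frac{M_*}{M_0}=\frac{F_*}{F_0}<
   \begin{cases}
     \big[1+2\cos(2\chi_*/3)\big]^3, & f_*=-\sin^2\chi_*\quad(\text{closed}),\\[3pt]
     27, & f_*=0\quad(\text{flat}),\\[3pt]
     \exp\int_0^{2\chi_*}K(\eta)\,d\eta, & f_*=\sinh^2\chi_*\quad(\text{open}).
   \end{cases}
\end{equation}
If \eqref{main} holds and $F_0<F_*$, the wormhole can be chosen smooth, of positive density, with
a simultaneous bang, and traversable in both directions.
\end{theorem}

The necessity holds for every bang time function. Thus a late birth of the throat cannot rescue
a wormhole that violates \eqref{main}. Nor can it keep the entrance open longer: by \eqref{wfl},
in a flat universe no signal sent in after the cosmic time $4GM_0/3$ gets through.

In a closed universe, the maximum radii of the throat and of a mouth are $r_{\rm th}=F_0$ and
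$r_*=2a_0\sin\chi_*$. The threshold in \eqref{main} lies between 8 and 27. Every traversable
wormhole therefore obeys
\begin{equation}\label{two}
   \frac{r_*^3}{108\,a_0^2}<r_{\rm th}\le\frac{r_*^3}{4a_0^2},\qquad\quad
   \sin^3\frac{\chi_*}3<\frac{T_{\rm th}}{T_*}\le\sin^3\chi_* ,
\end{equation}
where $T_{\rm th}=\pi F_0$ and $T_*=2\pi a_0$ are the lifetimes of the throat and of the universe.
The upper bound on $r_{\rm th}$ is that of \cite{BKS}. We see that traversability fixes the size
and the lifetime of the throat to within a factor of 27.

\subsection{A flat universe with $\Lambda>0$}

Let $f_*=0$, and let $f\le0$ throughout the wormhole. Put $H=\sqrt{\Lambda/3}$ and
$x=(HF)^{1/3}$. In the flat Friedmann solution,
\[
   Hr=xy,\qquad y=\sinh^{2/3}(3Ht/2),\qquad \dot r=xv,\qquad v=\sqrt{1/y+y^2},
\]
and radial light obeys $|dx|=d\eta$, where
\begin{equation}
   \eta(y)=\int_0^y\frac{ds}{\sqrt{s+s^4}},\qquad
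   \eta_\infty=\eta(\infty)=\frac{\Gamma(1/6)\,\Gamma(1/3)}{3\sqrt\pi}\approx2.804 .
\end{equation}
Each layer of the hollow wormhole has the conformal width $\delta=x_*-x_0$. At the inner edges of
the entrance and exit layers, $Hu$ equals $U_-$ and $U_+$, respectively, where
\begin{equation}
   U_\pm(\eta)=\int_0^\eta\frac{y\,d\eta}{x_0v\pm1}.
\end{equation}
We set $U_-=\infty$ from the first zero of its denominator onward.

Any transmitted ray has $p>0$ at the exit. By Theorem~\ref{T1}, the hollow wormhole then also
transmits a ray. Since $u$ is constant in the core, the emission and arrival times of that ray
obey $U_-(\eta_e+\delta)=U_+(\eta_a-\delta)$. As $\eta_e>0$ and $\eta_a<\eta_\infty$, we obtain
\begin{equation}\label{crit}
   \delta<\eta_\infty,\qquad U_-(\delta)<U_+(\eta_\infty-\delta).
\end{equation}

Conversely, under \eqref{crit} a ray emitted early enough enters the core with
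$Hu<U_+(\eta_\infty-\delta)\le H\umax(F_0,1)$. By \eqref{umax} it crosses the core. It leaves the
core at $\eta<\eta_\infty-\delta$ and hence reaches the exit. By monotonicity of $U_\pm$, the
condition \eqref{crit} has the form $0\le\delta<\delta_c(x_0)$, with $\delta_c>0$ for every $x_0$.

Let us bound $\delta_c$, taking $\delta>0$. Since $U_->U_+$, \eqref{crit} implies
$\delta<\eta_\infty/2$. Now $\eta(y)=\int_{1/y}^\infty(1+z^3)^{-1/2}dz$. The classical duplication
substitution $\tilde z=z(z^3-8)/[4(z^3+1)]$ maps $(2,\infty)$ onto $(0,\infty)$ and satisfies
\[
   \frac{d\tilde z}{\sqrt{1+\tilde z^3}}=\frac{2\,dz}{\sqrt{1+z^3}} .
\]
Hence $\eta(1/2)=\eta_\infty/2$, and the value $y_1$ of $y$ at $\eta=\delta$ is less than $1/2$.
Finiteness of $U_-(\delta)$ gives $x_0v(y_1)>1$. The product
\[
   \eta v=\int_0^1\sqrt{\frac{1+y^3}{s\,(1+y^3s^3)}}\;ds
\]
increases with $y$, starting from the value 2. Since $v(1/2)=3/2$, we conclude that
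\begin{equation}\label{dx}
   \delta/x_0<\eta(y_1)\,v(y_1)<3\eta_\infty/4 .
\end{equation}

If $x_0\to0$, the inequalities $v(y_1)>1/x_0$ and $y_1<1/2$ force $y_1\to0$, so the middle term
of \eqref{dx} tends to 2. On the other hand, let $\delta=\theta x_0$ with a fixed $\theta<2$. Then
$x_0v\ge2/\theta>1$ for $\eta\le\delta$, so that $U_-(\delta)\to0$, while
$U_+(\eta_\infty-\delta)$ stays away from zero. Hence $\delta_c/x_0\to2$.

Finally, the throat obeys $\dot r^2=N(F_0,r)$, and the minimum of the function \eqref{N} is
$(9\Lambda F_0^2/4)^{1/3}-1$. The throat thus never recollapses if and only if
$9\Lambda F_0^2\ge4$, that is, if its mass is at least the Nariai mass. Since
$F_*/F_0=(1+\delta/x_0)^3$, we can summarize as follows.

\begin{theorem}\label{T3}
Let $\Lambda>0$, $f_*=0$ and $0<F_0\le F_*$. A regular traversable dust wormhole with $f\le0$
exists if and only if \eqref{crit} holds. In that case
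\begin{equation}
   M_*/M_0<(1+3\eta_\infty/4)^3<30 .
\end{equation}
The exact threshold for $M_*/M_0$ exceeds 1 for every $F_0$ and tends to 27 as
$\Lambda F_0^2\to0$. For every $F_0\ge2/(3\sqrt\Lambda)$ there are smooth wormholes of positive
density, joining two flat Friedmann universes and traversable in both directions, whose throats
exist forever.
\end{theorem}

Such everlasting throats are of cosmological size. They do not stay traversable forever, since
any transmitted signal has $\eta_e<\eta_\infty-2\delta$.

\subsection{Estimates for the power-law model}

We return to $\Lambda=0$ and consider the family of \cite{BKS},
\begin{equation}\label{pl}
   f=-\frac1{1+R^2},\qquad F=2b(1+R^2)^k,\qquad b,k>0 .
\end{equation}
Here $F_*/F_0=(1+R_*^2)^k$, so Theorem~\ref{T2} gives a necessary condition for traversability.
Let us find a sufficient one for $\tau_0=0$. With $R=\sinh\xi$ we have $W=\tanh\xi$ and
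$\mu\,dR/F=2k\,d\xi$. The model is regular by \eqref{pos} and \eqref{X}.

For $\Lambda=0$, both $r$ and $u$ are homogeneous of degree one in $(t,F)$. Hence
$t\dot r+Fr_F=r$ and $t/p+Fu_F=u$, and \eqref{uder} gives $FS-Wu=r/p-t$. In terms of
$\bar u=u/F$, the law \eqref{delay} becomes
\begin{equation}\label{Q}
   \frac{d\bar u}{d\xi}=2k\,Q(\bar u,W),\qquad Q=\frac{r/p-t}{F}.
\end{equation}
The function $Q$ is defined for all $\bar u>0$ and all $W$. It decreases with $W$, since
\eqref{D} gives $\cD Q=-r\dot A/(Fp)$. A ray continues as long as $\bar u$ stays finite.

At $W=-1$, in terms of $\sigma=\sqrt{r/F}\in(0,1)$, we have
\[
   t=\frac23F\sigma^3,\qquad p=\frac{1-\sigma}\sigma,\qquad
   d\bar u=\frac{2\sigma^3d\sigma}{1-\sigma},\qquad Q=\frac{\sigma^3(1+2\sigma)}{3(1-\sigma)}>0 .
\]
In particular $\bar u<-2\ln(1-\sigma)$, and so
\begin{equation}\label{L}
   L(\bar u):=\int_0^{\bar u}\frac{ds}{Q(s,-1)}=3\ln(1+2\sigma)>3\ln\big(3-2e^{-\bar u/2}\big).
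\end{equation}
Since $W>-1$ in the model \eqref{pl}, along any ray $dL/d\xi\le2k$.

Next we construct a barrier on the exit side. Choose $\beta\ge2$, and take the shell $\xi_1>0$
with $\cosh\xi_1=\beta$ at its maximum expansion. There $r=F\beta^2$, $t=\pi F\beta^3/2$ and
$p=\tanh\xi_1$. Thus $Q<0$, because $\sinh\xi_1>2/\pi$. By the Cauchy--Schwarz inequality,
$u\int_0^tp\,dt\ge t^2$, while $\int_0^tp\,dt\le r+t$. The value $\bar u_1$ of $\bar u$ at this
event therefore obeys
\[
   \bar u_1\ge\frac{t^2}{F(r+t)}=\frac{\pi^2/4}{1/\beta+\pi/2}\,\beta^3>\beta^3 .
\]
As $Q$ decreases with $W$, no ray can reach the level $\bar u_1$ from below at $\xi\ge\xi_1$.

If $2k(\xi_*+\xi_1)<L(\bar u_1)$, a ray emitted early enough also stays below $\bar u_1$ for
$\xi\le\xi_1$, and hence reaches the exit. By \eqref{L} and the inequality $e^\xi<2\cosh\xi$, this
is guaranteed if
\begin{equation}\label{suff}
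   \big[16\beta^2(1+R_*^2)\big]^k\le\big(3-2e^{-\beta^3/2}\big)^3 .
\end{equation}
The right-hand side exceeds 26 at $\beta=2$ and tends to 27 as $\beta\to\infty$. We arrive at the
following statement.

\begin{theorem}\label{T4}
If $(1+R_*^2)^k\ge27$, the wormhole \eqref{pl} is not traversable for any regular choice of
$\tau_0(R)$. If $[64(1+R_*^2)]^k\le26$, it is traversable with $\tau_0=0$. For any $m<27$ and all
sufficiently small $k$, it is traversable with $\tau_0=0$ whenever $(1+R_*^2)^k\le m$.
\end{theorem}

The constant 27 thus cannot be lowered even within this analytic family. In \cite{BKS} it was
inferred from numerical examples that, for any $R_*$, some rays pass through the wormhole if the
bang time is suitably chosen. For passage from mouth to mouth at a fixed $k$, Theorem~\ref{T4}
shows that this is true only in a bounded range of $R_*$.

For estimates we take $a_0=10^{28}$\,cm, as in \cite{BKS}, and use $1+R_*^2=(2a_0/r_*)^2$. For
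$k=1$, traversability requires $r_*>1.2$\,Gpc, which excludes all models in Table~2 of
\cite{BKS}. For $k=0.1$, it is excluded for $r_*\le450$\,pc and proved for $r_*\ge4.4$\,kpc. Of
the eleven models in Table~1 of \cite{BKS}, the first two are therefore not traversable and the
last eight are. The third one, with $r_*=700$\,pc, is not decided by these inequalities.

The emission bound can also be compared with the published numerical results. For $k=0.1$ and
$R_*=10^5$, the limit \eqref{wcl} corresponds to $t_e\approx b\,(3-10^{1/3})^3/6\approx0.101\,b$.
Figure~5a of \cite{BKS} shows photons launched at $t_e/b=0.026$, $0.085$, $0.11$ and $1.7$. Two of
these times satisfy the bound, and two photons are reported there to reach the exit.

% ======================
\section{Concluding remarks}
% ======================

Whether a traversable dust wormhole can be placed between two given Friedmann mouths is decided by
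its throat mass alone. The reason is the delay law \eqref{delay} together with the inequality
\eqref{key}. A nonsimultaneous bang can only delay light, and dust delays it least when $|W|$ is
as large as the absence of shell crossings allows. In closed and flat universes with $\Lambda=0$,
the throat must carry more than $1/27$ of the mass at the mouths. A microscopic throat inside a
region of astronomical size is therefore never traversable.

The results assume spherical symmetry, a single throat, no electromagnetic field and no shell
crossings. For $\Lambda>0$ we have also assumed \eqref{w}. Accelerated expansion can prevent
faster inner shells from overtaking the outer ones, and we have not determined the optimal
threshold when such shells are allowed. Also, the condition \eqref{main} does not make every
profile traversable. For the family \eqref{pl} at a fixed $k$, a gap remains between the two
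conditions of Theorem~\ref{T4}, and within it one has to solve Eq.~\eqref{Q}.

\begin{thebibliography}{99}\small\itemsep 0pt

\bibitem{Br73} K.A. Bronnikov, Scalar-tensor theory and scalar charge,
Acta Phys. Pol. B {\bf 4}, 251 (1973).

\bibitem{Ellis} H.G. Ellis, Ether flow through a drainhole: a particle model in general
relativity, J. Math. Phys. {\bf 14}, 104 (1973).

\bibitem{MT} M.S. Morris and K.S. Thorne, Wormholes in spacetime and their use for interstellar
travel, Am. J. Phys. {\bf 56}, 395 (1988).

\bibitem{FSW} J.L. Friedman, K. Schleich and D.M. Witt, Topological censorship,
Phys. Rev. Lett. {\bf 71}, 1486 (1993).

\bibitem{MHC} H. Maeda, T. Harada and B.J. Carr, Cosmological wormholes,
Phys. Rev. D {\bf 79}, 044034 (2009); arXiv:0901.1153.

\bibitem{Lem} G. Lema\^{\i}tre, L'Univers en expansion,
Ann. Soc. Sci. Bruxelles A {\bf 53}, 51 (1933).

\bibitem{Tol} R.C. Tolman, Effect of inhomogeneity on cosmological models,
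Proc. Nat. Acad. Sci. {\bf 20}, 169 (1934).

\bibitem{Bondi} H. Bondi, Spherically symmetrical models in general relativity,
Mon. Not. R. Astron. Soc. {\bf 107}, 410 (1947).

\bibitem{HL} C. Hellaby and K. Lake, Shell crossings and the Tolman model,
Astrophys. J. {\bf 290}, 381 (1985).

\bibitem{Hel} C. Hellaby, A Kruskal-like model with finite density,
Class. Quantum Grav. {\bf 4}, 635 (1987).

\bibitem{HK} C. Hellaby and A. Krasi\'nski, You cannot get through Szekeres wormholes,
Phys. Rev. D {\bf 66}, 084011 (2002); gr-qc/0206052.

\bibitem{KHW} M. Kopp, S. Hofmann and J. Weller, Separate universes do not constrain primordial
black hole formation, Phys. Rev. D {\bf 83}, 124025 (2011); arXiv:1012.4369.

\bibitem{Ue1} K. Uehara et al., Numerical simulation of type II primordial black hole formation,
arXiv:2401.06329.

\bibitem{Ue2} K. Uehara et al., Primordial black hole formation from a type II perturbation in the
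absence and presence of pressure, arXiv:2505.00366.

\bibitem{KS} P. Kashargin and S. Sushkov, Collapsing wormholes sustained by dustlike matter,
Universe {\bf 6}, 186 (2020); arXiv:2011.05099.

\bibitem{BKS21} K.A. Bronnikov, P.E. Kashargin and S.V. Sushkov, Magnetized dusty black holes and
wormholes, Universe {\bf 7}, 419 (2021); arXiv:2109.12670.

\bibitem{BKS} K.A. Bronnikov, P.E. Kashargin and S.V. Sushkov, Possible wormholes in a Friedmann
universe, Universe {\bf 9}, 465 (2023); arXiv:2309.03166.

\bibitem{BIS} K.A. Bronnikov, V.A. Ishkaeva and S.V. Sushkov, Gravitational lensing by
Lema\^{\i}tre-Tolman-Bondi wormholes in a Friedmann universe, arXiv:2509.09797.

\bibitem{ES} A. Einstein and E.G. Straus, The influence of the expansion of space on the
gravitation fields surrounding the individual stars, Rev. Mod. Phys. {\bf 17}, 120 (1945).

\bibitem{Sus} R.A. Sussman, Conformal structure of a Schwarzschild black hole immersed in a
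Friedman universe, Gen. Rel. Grav. {\bf 17}, 251 (1985).

\bibitem{OS} J.R. Oppenheimer and H. Snyder, On continued gravitational contraction,
Phys. Rev. {\bf 56}, 455 (1939).

\end{thebibliography}
\end{document}
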